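\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\db{\bar\partial}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{Hthm}{Hodge Theorem}

\begin{document}
\title[Explicit Hodge decomposition and its limits]
{Explicit Hodge decomposition on projective varieties and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On an arbitrary nonsingular projective variety we give finite formulas for the Hodge
projection on $(0,q)$-forms and for the canonical solution of the $\db$-equation for
closed $(0,1)$-forms. In dimension at least two we prove that no finite formula exists
for the canonical solution in degrees $q\geq 2$, or for the Green operator. This holds on
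every nonlinear complete intersection and on a general projective image of any
nonlinear variety.
\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

Let $V\subset\C\P^N$ be a nonsingular connected variety of dimension $n\geq 1$, equipped
with the restriction of the Fubini-Study metric. For the space $Z^{(p,q)}(V)$ of smooth
$\db$-closed $(p,q)$-forms, harmonic theory gives the following statement.

\begin{Hthm}(\cite{Ho,Kd,GH})
Let $H_{p,q}$ be the orthogonal projection onto harmonic $(p,q)$-forms, let $G_{p,q}$ be
the Green operator of $\triangle=\db\db^*+\db^*\db$, and put $R_{p,q}=\db^*G_{p,q}$.
Then every $\phi\in Z^{(p,q)}(V)$ satisfies
\begin{equation}\label{Hodge}
\phi=\db R_{p,q}[\phi]+H_{p,q}[\phi].
\end{equation}
\end{Hthm}

We omit the index $p$ when $p=0$. The usual proofs give no formula for these operators,
and Griffiths and Harris (\cite{GH}, \S 0.6) note that one would like to see the Green
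operator as an integral operator with a ``beautiful kernel''. Henkin and Polyakov took up
this question in \cite{HP2}. Starting from their homotopy formula on complete
intersections \cite{HP1}, they expressed $R_1$ on a Riemann surface through explicit
integral operators and the projection $H_1$, which they treated as known. They asked for
a formula for $H_1$, and remarked that their argument also applies to nonsingular
complete intersections.

Andersson \cite{An} later constructed Koppelman formulas on all projective varieties.
Such formulas solve the $\db$-equation, but they do not produce the orthogonal
decomposition \eqref{Hodge}. For curves there is also the earlier work of Ferrari and
Sobczyk \cite{FS}, who wrote the normalized differentials of the third kind, that is,
derivatives of the Green function, in terms of the equation of a plane model. We know of
no earlier result that decides which Hodge operators have explicit formulas when $n\geq 2$.

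In this article we decide that question for $(0,q)$-forms. By a \emph{finite formula} we
mean a representation of the kernel by an absolutely convergent integral of a
semialgebraic function. This allows any finite number of integrations of algebraic
expressions in the coordinates and their conjugates, with arbitrary complex constants.

Theorem~\ref{Explicit} gives, on every $V$, finite formulas for all the projections $H_q$
and for $R_1$ on $Z^{(0,1)}(V)$. For $n=1$ it also gives the Green operators. Its only
input is the equations of $V$. Thus it removes from the main theorem of \cite{HP2} the
assumption that $H_1$ is known, and every restriction on the dimension or the equations.

The main result, Theorem~\ref{NoFormula}, shows that this range is sharp. Suppose that
$n\geq 2$ and that $V$ is not a linear subspace. Suppose also that $V$ is a complete
intersection, or is a general projective image of an arbitrary variety. Then no Green
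operator $G_{p,q}$ has a finite formula, and for $q\geq 2$ no operator with a finite
formula agrees with $R_{p,q}$ on closed forms. We prove more: the kernels in question are
not holonomic on any open set. In particular, the extension to complete intersections
mentioned in \cite{HP2} cannot go beyond $(0,1)$-forms. Among complete intersections of
dimension at least two, exactly the linear subspaces have holonomic Green kernels.

For other varieties some condition on the position is needed, because the standard
Veronese varieties are isometric to rescaled projective spaces. We expect that these are
the only exceptions in dimension at least two, but we do not prove it. We also do not
treat the projections $H_{p,q}$ with $0<p,q<n$.

Theorem~\ref{Explicit} is proved in section~\ref{Formulas} from classical ingredients:
Lagrange interpolation, traces of forms \cite{Gr}, and a weighted Bochner-Martinelli
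kernel of the type used in \cite{Bn,An}. For curves it is close in substance to \cite{FS}.
Theorem~\ref{NoFormula} is stated in section~\ref{Holonomic}. In section~\ref{Cone} we use
Hadamard's elementary solution to show that a holonomic kernel has an algebraic complex
light cone. We then expand this cone in the coordinates of Bochner and Calabi
\cite{Bo,Ca} and find that certain abelian integrals must be algebraic. Taking a first
variation along special trajectories is an idea from the theory of non-integrable
Hamiltonian systems \cite{MR}. In section~\ref{Ramification} we find a nonzero period of
these integrals on a vanishing cycle, in the spirit of the Newton-Arnold-Vassiliev theory
of algebraically integrable bodies \cite{Va}. Section~\ref{Proof} completes the proof.

\section{Explicit Hodge decomposition on nonsingular projective varieties.}
\label{Formulas}

We write $a\cdot b=\sum a_jb_j$ for the bilinear pairing, $(\,,\,)$ for the $L^2$
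product of forms, and $d$ for the degree of $V$. Points of $V$ are represented by vectors
of its affine cone, and sections of ${\mathcal O}(k)$ by homogeneous functions.

Let $\xi=(\xi_0,\dots,\xi_n)$ be linear forms without common zeros on $V$, and let $\eta$
be one more linear form. Then $\varrho=[\xi]:V\to\C\P^n$ is finite of degree $d$. The product
$$F(\zeta,Y)=\prod_{\xi(x)=\zeta}\big(Y-\eta(x)\big),$$
taken over points of the cone with multiplicities, is a homogeneous polynomial of degree
$d$. It is obtained from the equations of $V$ by elimination. We define homogeneous
polynomials $c_k$ of degree $d-1-k$ and $J$ of degree $d-1$ by
$$\frac{F(\xi(x),Y)-F(\xi(x),\eta(x))}{Y-\eta(x)}=\sum_{k=0}^{d-1}c_k(x)Y^k,
\qquad J=\sum_{k=0}^{d-1}c_k\eta^k.$$
For $x\in V$ the first sum equals $J(x)$ at $Y=\eta(x)$, and it vanishes at $Y=\eta(x')$
for the other points $x'$ of the fiber. Hence every $(q,0)$-form $\alpha$ satisfies,
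over the complement of the branch locus,
\begin{equation}\label{Lagrange}
J\alpha=\sum_{k=0}^{d-1}c_k\,\varrho^*\varrho_*(\eta^k\alpha).
\end{equation}

We have $J(x)\neq 0$ if $\varrho$ is unramified at $x$ and $\eta$ separates $x$ from the
rest of its fiber. We can therefore fix finitely many pairs $(\xi^{(i)},\eta^{(i)})$ such
that $\|J\|^2=\sum_i|J^{(i)}|^2$ is positive on $V$. Let $W^q$ be the finite-dimensional
space of smooth $(q,0)$-forms on $V$ of the type
\begin{equation}\label{WSpace}
\|J\|^{-2}\sum_i\overline{J^{(i)}}\,\beta_i,
\qquad \beta_i\in H^0\big(\C\P^N,\Omega^q(d-1)\big).
\end{equation}
Here the $\beta_i$ are the $q$-forms on $\C^{N+1}$ with homogeneous polynomial
coefficients of degree $d-1-q$ whose contraction with the Euler field is zero.

For $\zeta,\zeta'\in\C^{n+1}\setminus\{0\}$ put
$$s=\frac{|\zeta|^2|\zeta'|^2}{|\bar\zeta\cdot\zeta'|^2}-1,\qquad
\chi_k(s)=(1+s)^{-n-k}\sum_{j=0}^{n-1}\binom{n+k}{j}s^j,$$
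$$\kappa_k(\zeta,\zeta')=\frac{\chi_k(s)}{(2\pi i)^n}
\left(\frac{|\zeta|^2}{\bar\zeta\cdot\zeta'}\right)^k
\partial\log s\wedge(\db\partial\log s)^{n-1},$$
with differentials taken in $\zeta'$. On $(0,1)$-forms we define the operator
\begin{equation}\label{TOperator}
T[\psi](x)=\sum_i\frac{\overline{J^{(i)}(x)}}{\|J(x)\|^2}\sum_{k=0}^{d-1}c^{(i)}_k(x)
\int_{y\in V}\eta^{(i)}(y)^k\,\kappa_k\big(\xi^{(i)}(x),\xi^{(i)}(y)\big)\wedge\psi(y).
\end{equation}
Its kernel $T(x,y)$ is a rational function of the coordinates and their conjugates.

\begin{lemma}\label{Traces}
\begin{itemize}
\item[(i)] Every holomorphic $q$-form on $V$ belongs to $W^q$.
\item[(ii)] The kernel $|T(x,y)|$ defines a bounded operator on $L^2(V)$.
\item[(iii)] For every smooth function $u$, the function $u-T[\db u]$ coincides almost
everywhere with an element of $W^0$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\alpha$ is holomorphic, then $\varrho_*(\eta^k\alpha)$ is a $\db$-closed
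$(q,0)$-current on $\C\P^n$ with values in ${\mathcal O}(k)$. It is therefore a polynomial
form. By \eqref{Lagrange} we may take $\beta_i=J^{(i)}\alpha$ in \eqref{WSpace}, which
proves (i).

The function $\chi_k$ is a polynomial in $(1+s)^{-1}$ divisible by $(1+s)^{-k-1}$. This
cancels the pole of the other factors of $\kappa_k$ along $\bar\zeta\cdot\zeta'=0$. So
$\kappa_k$ is smooth for $[\zeta']\neq[\zeta]$. Let $|\zeta|=1$, and use the chart
$\zeta'=\zeta+\tau$ with $\tau$ orthogonal to $\zeta$. There $s=|\tau|^2$, and $\kappa_k$
is $\chi_k(s)$ times the Bochner-Martinelli form. Since $\chi_k(0)=1$ and
$\chi_k'(s)=-n\binom{n+k}{n}s^{n-1}(1+s)^{-n-k-1}$, we obtain
\begin{equation}\label{Kappa}
\db\kappa_k=\delta_{\zeta}-\binom{n+k}{n}
\left(\frac{\zeta\cdot\bar\zeta'}{|\zeta'|^2}\right)^k\omega^n,
\end{equation}
where $\omega^n$ is the Fubini-Study volume form of total mass one.

Let $j=|\det d\varrho|$. At a general point of a ramification divisor of index $e$, the
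section $J$ is a product of differences $\eta(x)-\eta(x')$, of which $e-1$ vanish on the
divisor. So $J/\det d\varrho$ is holomorphic and $|J|\leq Cj$. The pullback of an
$(n,n-1)$-form also contains the factor $\det d\varrho$. Hence each summand of $T(x,y)$ is
bounded by
$$C\,j(x)\,j(y)\operatorname{dist}(\varrho(x),\varrho(y))^{1-2n}.$$
This is the kernel of $CEIE^*$. Here $I$ is the bounded operator on $L^2(\C\P^n)$ with
kernel $\operatorname{dist}^{1-2n}$, and $Ev=j\cdot v\circ\varrho$ is $\sqrt d$ times an
isometry into $L^2(V)$. This proves (ii).

Now let $[\zeta]$ lie off the branch locus. Stokes' formula on $V$ for
$\eta^ku\,\varrho^*\kappa_k$, together with \eqref{Kappa}, shows that
$$\varrho_*(\eta^ku)(\zeta)-\int_V\eta^k\varrho^*\kappa_k\wedge\db u$$
is a homogeneous polynomial of degree $k$ in $\zeta$. Substitute this into
\eqref{Lagrange}, multiply by $\overline{J^{(i)}}/\|J\|^2$ and sum over $i$. This gives (iii).
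\end{proof}

Choose a basis $\{\psi_a\}$ of $\overline{W^q}$ and form the Gram matrices
$$S_{ab}=(\psi_b,\psi_a),\qquad S'_{ab}=(\partial\psi_b,\partial\psi_a).$$
The space $W^0$ contains the constants. Choose a basis $\{\theta_a\}$ of the functions of
mean zero in $W^0$ such that the forms $\db\theta_a$ are orthonormal. These choices use
only linear algebra and integrals of rational functions over $V$.

\begin{theorem}\label{Explicit}
(Explicit formulas for the Hodge operators) Let $V\subset\C\P^N$ be any nonsingular
connected variety of dimension $n$. Then
\begin{itemize}
\item[(i)] for $0\leq q\leq n$ and every $(0,q)$-form $\phi$,
\begin{equation}\label{HFormula}
H_q[\phi]=\sum_{a,b}M_{ab}\,(\phi,\psi_b)\,\psi_a,
\end{equation}
where $M$ is the coefficient of $t^r$ in the adjugate matrix of $S+tS'$ divided by the
coefficient of $t^r$ in $\det(S+tS')$, and $r=\operatorname{rank}S'$;
\item[(ii)] for $\phi\in Z^{(0,1)}(V)$ and $v=T\big[\phi-H_1[\phi]\big]$,
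\begin{equation}\label{RFormula}
R_1[\phi]=v-H_0[v]+\sum_a\Big((\phi,\db\theta_a)-(v,\triangle\theta_a)\Big)\theta_a;
\end{equation}
\item[(iii)] if $n=1$, then \eqref{RFormula} holds for all $(0,1)$-forms, and
$G_0=R_1R_1^*$, $G_1=R_1^*R_1$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $V$ is K\"ahler, the harmonic $(0,q)$-forms are the conjugates of the holomorphic
$q$-forms. By Lemma~\ref{Traces}(i) they are the elements of $\overline{W^q}$ annihilated
by $\partial$. By Cramer's rule $M=\lim_{t\to\infty}(S+tS')^{-1}$, and the right-hand side
of \eqref{HFormula} does not depend on the basis. Take a basis in which $S$ is the
identity and $S'$ is diagonal. Then $M$ is the projection onto $\ker S'$, which proves (i).

The function $u=R_1[\phi]$ has mean zero and satisfies $\db u=\phi-H_1[\phi]$. By
Lemma~\ref{Traces}(iii), $\theta=u-v$ lies in $W^0$. Therefore
$$\theta=H_0[\theta]+\sum_a(\db\theta,\db\theta_a)\,\theta_a.$$
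Here $H_0[\theta]=-H_0[v]$ and
$(\db\theta,\db\theta_a)=(\phi,\db\theta_a)-(v,\triangle\theta_a)$, which proves (ii).

On a curve all $(0,1)$-forms are closed. Also $R_1^*=G_1\db=\db G_0$, so that
$R_1R_1^*=\db^*\db G_0^2=G_0$ and $R_1^*R_1=G_1\db\db^*G_1=G_1$.
\end{proof}

\section{Finite formulas and holonomic operators.}\label{Holonomic}

Fix a Zariski open set $V_0\subset V$ on which $n$ of the affine coordinates,
$z_1,\dots,z_n$, are local parameters. In the frames formed from $dz_j$ and $d\bar z_j$,
the Schwartz kernel of an operator on forms is a matrix of distributions on
$V_0\times V_0$. A function on $V_0\times V_0$ will be called \emph{rational} if it is
rational in the affine coordinates and their conjugates.

We say that an operator has a \emph{finite formula} if, on some coordinate ball
$\mathcal U\subset V_0\times V_0$, each entry of its kernel has the form
\begin{equation}\label{Period}
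k(x,y)=\int_{\R^l}\varphi(x,y,t)\,dt,
\end{equation}
where $\varphi$ is integrable on $\mathcal U\times\R^l$ and has semialgebraic real and
imaginary parts. By Lemma~\ref{Traces}(ii), all compositions in Theorem~\ref{Explicit}
converge absolutely. So the formulas of that theorem are finite in this sense.

A real analytic function is \emph{holonomic} if its partial derivatives of all orders
span a finite-dimensional space over the field of rational functions. We call an operator
\emph{holonomic} if the entries of its kernel are holonomic functions on some ball in
$V_0\times V_0$.

\begin{lemma}\label{PeriodHolonomic}
An operator with a finite formula is holonomic.
\end{lemma}

\begin{proof}
A distribution is called holonomic if it generates a holonomic module over the Weyl
algebra. We use the following facts from Bernstein's theory (\cite{Be}; see also
\cite{O1,O2}).
\begin{itemize}
\item Characteristic functions of semialgebraic sets are holonomic.
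\item Holonomic distributions are closed under sums, multiplication by polynomials, and
integration in variables in which the support is bounded.
\item If $\varphi$ is locally integrable and holonomic and $g$ is a real polynomial, then
$g_+^\lambda\varphi$ is meromorphic in $\lambda$, with holonomic Laurent coefficients.
\item Off a proper algebraic set, a holonomic distribution is a holonomic function in the
above sense.
\end{itemize}

Passing to subgraphs, we write \eqref{Period} as a linear combination of volumes of the
fibers of semialgebraic sets of finite volume in $\mathcal U\times\R^{l+1}$. Substitute
$t_j=s_j/(1-s_j^2)$ with $|s_j|<1$. Each volume becomes
$$\int{\bf 1}_A\,\prod_j(1+s_j^2)\,g^{-2}\,ds,\qquad g=\prod_j(1-s_j^2),$$
with $A$ bounded and semialgebraic. The integrand is the limit in $L^1$, as
$\lambda\downarrow-2$, of the same expression with $g^\lambda$ in place of $g^{-2}$. Hence
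it is holonomic, and so is its integral.
\end{proof}

\begin{theorem}\label{NoFormula}
(Nonexistence of finite formulas) Let $V\subset\C\P^N$ be a nonsingular connected variety
of dimension $n\geq 2$ that is not a linear subspace. Assume one of the following:
\begin{itemize}
\item[(a)] $V$ is a complete intersection;
\item[(b)] $V$ is not rational, and each hyperplane not containing $V$ is tangent to $V$
at finitely many points only;
\item[(c)] $V=A(V_1)$, where $V_1$ is arbitrary and $A\in GL_{N+1}(\C)$ lies outside a
proper real algebraic subset depending on $V_1$.
\end{itemize}
Then
\begin{itemize}
\item[(i)] none of the operators $G_{p,q}$, and none of the operators $R_{p,q}$ with
$q\geq 1$, is holonomic;
\item[(ii)] for $2\leq q\leq n$, no holonomic operator coincides with $R_{p,q}$ on
$\db$-exact forms.
\end{itemize}
On a linear subspace, by contrast, all $G_{p,q}$ and $R_{p,q}$ are holonomic.
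\end{theorem}

Combining the two theorems with Lemma~\ref{PeriodHolonomic}, we obtain the exact range of
the explicit Hodge decomposition.

\begin{corollary}\label{Range}
Let $1\leq q\leq n$, and consider all nonsingular projective varieties of dimension $n$.
The projection $H_q$ has a finite formula on all of them. The restriction of $R_q$ to
$Z^{(0,q)}$ is given by a finite formula on all of them if and only if $q=1$. The operator
$G_q$ has a finite formula on all of them if and only if $n=1$.
\end{corollary}

\section{Complex light cone of a holonomic kernel.}\label{Cone}

From now on $n\geq 2$. Let $\Gamma(x,y)$ be the square of the geodesic distance. It is
real analytic near the diagonal, and we extend it to complex values of the real
coordinates $x=(x_1,\dots,x_{2n})$ and $y$. A holomorphic germ is \emph{algebraic} if it
is algebraic over the field of rational functions. Such germs are closed under
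differentiation and composition, in particular under restriction to algebraic
submanifolds. We say that \emph{the light cone is algebraic at $y_0\in V_0$} if near
$(y_0,y_0)$
\begin{equation}\label{Factor}
\Gamma=u\,\Theta,\qquad u(y_0,y_0)\neq 0,
\end{equation}
with $u$ holomorphic and $\Theta$ algebraic.

\begin{proposition}\label{AlgebraicCone}
Suppose that at least one of the operators
$$G_{p,q},\qquad \db^*G_{p,q}\quad(q\geq 1),\qquad
\db^*\db G_{p,q}\quad(1\leq q\leq n-1)$$
is holonomic. Then the light cone is algebraic at every $y_0\in V_0$.
\end{proposition}

\begin{proof}
We use Hadamard's elementary solution (\cite{Hd}; for forms see \cite{Kd}). For an
analytic metric in real dimension $2n\geq 4$ and a fixed point $y$, the Hodge Laplacian has
a local fundamental solution $U\Gamma^{1-n}+U'\log\Gamma$. Here $U$ and $U'$ are analytic
near $y$, and $U(y)$ is a nonzero multiple of the identity. By analytic elliptic
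regularity, $G_{p,q}(\cdot,y)$ differs from it by an analytic term.

Write the holonomic operator as $LG_{p,q}$, where $L$ has order $m\in\{0,1,2\}$ and
principal symbol $\sigma_L$. Near $y$ its kernel is
\begin{equation}\label{Singularity}
U_1\Gamma^{1-n-m}+U_2\log\Gamma,\qquad U_1\equiv c\,\sigma_L(d_x\Gamma)\,U\pmod\Gamma,
\end{equation}
with $U_1,U_2$ analytic and $c\neq 0$.

We claim that some entry of $U_1$ is not divisible by $\Gamma$. For $m\leq 1$ this holds
because $\sigma_L(d_x\Gamma)U$ has an entry vanishing to order exactly $m$ at $y$. For
$m=2$, take coordinates $z$ centered and unitary at $y$. The diagonal entry belonging to
$dz_I\wedge d\bar z_{I'}$ begins with a nonzero multiple of $\sum_{j\notin I'}|z_j|^2$.
This is not a multiple of $\sum_j|z_j|^2$, because $1\leq|I'|\leq n-1$. The claim follows.
By the Morse lemma the germ $\{\Gamma(\cdot,y)=0\}$ is an irreducible quadratic cone.
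Hence $U_1\neq 0$ on a dense subset of it.

Off the diagonal, $G_{p,q}$ satisfies an elliptic equation in $(x,y)$ with analytic data,
so it is analytic there. The complement of the diagonal in $V_0\times V_0$ is connected.
Thus linear relations with rational coefficients among the derivatives of the kernel hold
on all of it. Let ${\bf k}$ be a finite vector that contains the entries of the kernel and
whose components are $x$-derivatives of these entries spanning all such derivatives. Near
$(y_0,y_0)$ we get a system
\begin{equation}\label{System}
Q\,\frac{\partial{\bf k}}{\partial x_j}=B_j{\bf k},\qquad j=1,\dots,2n,
\end{equation}
where $Q(x,y)$ is a nonzero polynomial and the matrices $B_j$ are holomorphic.

Fix a real point $y$ near $y_0$. Suppose that $x^*$ is a complex point near $y$ at which
$\Gamma=0$, $U_1\neq 0$ and $Q\neq 0$. Join a real point to $x^*$ by a path that avoids
$\{Q=0\}$, meets the cone only at $x^*$, and ends in a segment transversal to the cone. By
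\eqref{System}, the continuation of ${\bf k}$ is bounded along this path. By
\eqref{Singularity} it is unbounded. So there is no such $x^*$, and $Q(\cdot,y)$ vanishes
on the germ of the cone at $y$.

Write $x=(x_1,x')$. The Weierstrass theorems give \eqref{Factor} with
$\Theta=x_1^2+\alpha x_1+\beta$, and also $Q=Q_1\Theta+r_1x_1+r_0$. The functions
$\alpha,\beta,r_0,r_1$ are holomorphic in $(x',y)$. For real $y$ and general $x'$ near
$y'$, the two roots of $\Theta$ are distinct and are zeros of $Q$. So $r_0$ and $r_1$
vanish for real $y$, hence identically. The roots of $\Theta$ are therefore algebraic
functions of $(x',y)$, and so are $\alpha$ and $\beta$.
\end{proof}

We now describe the complexified metric. Let $V'=\{w:\bar w\in V\}$, and embed $V$ in
$V\times V'$ by $y\mapsto(y,\bar y)$. Put
$$K(z,w)=z\cdot w,\qquad D=\{K=0\},\qquad {\mathcal M}=(V\times V')\setminus D.$$
A subscript $w$ or $z$ on a subset of $V\times V'$ denotes its fiber over that point. In
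affine charts with local parameters $z_i$ and $w_j$, let
$$\mu_j=\frac{\partial\log K}{\partial w_j},\qquad
g_{ij}=\frac{\partial\mu_j}{\partial z_i},\qquad
f_{jk}=\frac{\partial\mu_j}{\partial w_k}.$$
Up to a constant factor, the metric of $V$ extends to $\sum g_{ij}dz_idw_j$.

For fixed $w$, the functions $\mu_j$ and $f_{jk}$ are regular on the affine variety
$V\setminus D_w$. We call
$$\mu_w=(\mu_1,\dots,\mu_n):V\setminus D_w\to\C^n$$
the \emph{Bochner map}. It is dominant, because $(g_{ij})$ is positive definite at
$z=\bar w$. A change of chart on $V'$ composes it with an affine transformation.
Exchanging $z$ and $w$, we get maps $\mu'_z:V'\setminus D_z\to\C^n$. We write
$f(a,b)=\sum f_{jk}a_jb_k$.

Let $\Lambda$ be the irreducible variety of triples $\lambda=(\mu^0,v,b)\in(\C^n)^3$ with
$v\neq 0$ and $v\cdot b=0$. Let $C_\lambda$ be the inverse image under $\mu_w$ of the
line $t\mapsto\mu^0+tv$. Then $t$ is a regular function on $C_\lambda$.

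\begin{proposition}\label{Exactness}
Suppose that the light cone is algebraic at $y_0$, and let $w$ be close to $\bar y_0$.
Then for all $\lambda$ in a dense Zariski open subset of $\Lambda$, all periods of the form
$f(b,b)\,dt$ on $C_\lambda$ vanish.
\end{proposition}

\begin{proof}
Near $(y_0,\bar y_0)$ the functions $(\mu,w)$ are algebraic coordinates on ${\mathcal M}$.
In them the metric is $d\mu\cdot dw-f(dw,dw)$. The equation
$|\operatorname{grad}\Gamma|^2=4\Gamma$ becomes
\begin{equation}\label{HJ}
\Gamma=\Gamma_\mu\cdot\Gamma_w+f(\Gamma_\mu,\Gamma_\mu).
\end{equation}
Evaluate $\Gamma$ at the points $(\mu^0+v,w+b)$ and $(\mu^0,w)$, and let $\Gamma_j$ be the
part of degree $j$ in $b$. The Euler-Lagrange equations show that the segments
$s\mapsto(\mu^0+sv,w)$ are geodesics, and they are null. Hence $\Gamma_0=0$, and the first
variation formula gives $\Gamma_1=v\cdot b$. The terms of degree two in \eqref{HJ} give
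$\Gamma_2+v\cdot\partial_v\Gamma_2=-f(b,b)$. Therefore
$$\Gamma_2=-\int_0^1f(b,b)\big|_{(\mu^0+sv,\,w)}\,ds.$$

Expand $\Theta=\Gamma/u$ in the same way. Its terms $\Theta_j$ are algebraic. If $u_0$ is
the value of $u$ at $b=0$, then $\Theta_1=(v\cdot b)/u_0$, so $u_0$ is algebraic. On the set
$v\cdot b=0$ we have $\Gamma_2=u_0\Theta_2$, so $\Gamma_2$ is algebraic there. Replacing
$v$ by $tv$, we see that a local primitive of $f(b,b)\,dt$ on $C_\lambda$ is an algebraic
function of $t$. This holds for all $\lambda$ in a nonempty Euclidean open subset of $\Lambda$.

There is a dense Zariski open set $\Lambda_0\subset\Lambda$ over which the curves
$C_\lambda$ are nonsingular and connected (Bertini's theorem, \cite{J}) and form a
topologically locally trivial family \cite{Ve}. An algebraic primitive has finitely many
branches. So its periods form a finite subgroup of $\C$, and they vanish. The periods
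depend holomorphically on $\lambda$ and $\Lambda_0$ is connected. Hence they vanish on all
of $\Lambda_0$.
\end{proof}

\section{Ramification of the Bochner map.}\label{Ramification}

Let $\Delta\subset{\mathcal M}$ be the divisor where $\det(g_{ij})=0$. Every irreducible
component $\Sigma$ of $\Delta$ dominates both $V$ and $V'$. Otherwise it would be the
inverse image of a divisor in one factor, and it would contain a point $(y,\bar y)$, where
the metric is positive definite.

We call $\Sigma$ \emph{curved} if it has a point $(z,w)$, at which it is nonsingular and
submersive over both factors, such that
\begin{itemize}
\item[(1)] the restrictions of $\mu_w$ to $\Sigma_w$ and of $\mu'_z$ to $\Sigma_z$ are
immersions at this point;
\item[(2)] the image under $\mu_w$ of the germ of $\Sigma_w$ at $z$ has nonzero second
fundamental form in $\C^n$.
\end{itemize}
These conditions are Zariski open on $\Sigma$.

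\begin{proposition}\label{Curved}
If $\Delta$ has a curved component, then the light cone is not algebraic at any point.
\end{proposition}

\begin{proof}
Suppose that it is algebraic at $y_0$. Since $\Sigma$ dominates $V'$, we can choose a
general point $(z^*,w^*)$ of the curved component $\Sigma$ with $w^*$ close to $\bar y_0$.
By (1), the map $(z,w)\mapsto(\mu,w)$ sends the germ of $\Sigma$ isomorphically onto a
nonsingular hypersurface $\{h(\mu,w)=0\}$. The vector $a=\partial h/\partial\mu$ is
nonzero. As the point is general, we can write
\begin{equation}\label{Branch}
h(\mu(z,w),w)=r(z,w)^e,
\end{equation}
where $r$ is a local defining function of $\Sigma$. In suitable local coordinates the map
is then $(r,\dots)\mapsto(r^e,\dots)$. We have $e\geq 2$, because its Jacobian
$\det(g_{ij})$ vanishes on $\Sigma$.

Differentiating \eqref{Branch} in $z_i$ gives $\sum_jg_{ij}a_j=0$ on $\Sigma$. So $a$ lies
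in the kernel of $d\mu'_z$. By (1) it is not tangent to $\Sigma_z$, that is,
\begin{equation}\label{Transversal}
a\cdot\frac{\partial r}{\partial w}\neq 0\quad\text{at }(z^*,w^*).
\end{equation}
Differentiating \eqref{Branch} in $w$ gives, for every vector $a'$,
\begin{equation}\label{fSingular}
f(a,a')=-a'\cdot\frac{\partial h}{\partial w}
+e\,r^{e-1}\,a'\cdot\frac{\partial r}{\partial w}.
\end{equation}

Now fix $w=w^*$, and put $\mu^*=\mu_w(z^*)$ and $b=a(\mu^*)$. By (2) there is a vector $v$
with $b\cdot v=0$ and $\kappa=\frac12\partial_v^2h(\mu^*)\neq 0$. Choose $v'$ with
$b\cdot v'=1$. For small $\tau>0$ consider the line
$$\mu=\mu^*-\kappa\tau^2v'+tv.$$
Let $\gamma$ be a figure eight in the $s$-plane that winds once around $s=1$ and once, in
the opposite sense, around $s=-1$. For $t=\tau s$ with $s\in\gamma$ we have
$$h=\kappa\tau^2(s^2-1)\big(1+O(\tau)\big).$$
The winding number of $h$ along this contour is zero. So $r=h^{1/e}$ is single-valued on
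it, and the contour lifts to a closed curve $\gamma_\tau$ in the inverse image of the line.

The vector $\beta=a-b$ is holomorphic in $\mu$ and is $O(\tau)$ on $\gamma_\tau$. The
matrix $f$ is bounded near $z^*$. Using \eqref{fSingular}, we get
\begin{align*}
f(b,b)&=f(a,a-2\beta)+f(\beta,\beta)\\
&=-(a-2\beta)\cdot\frac{\partial h}{\partial w}
+e\,r^{e-1}(a-2\beta)\cdot\frac{\partial r}{\partial w}+O(\tau^2).
\end{align*}
The first term is holomorphic in $t$ on a disc containing the contour, so its integral is
zero. The second has size $\tau^{2-2/e}$ by \eqref{Transversal}, and it dominates the
third. Thus, with $\alpha=1-1/e$ and a constant $c\neq 0$,
$$\int_{\gamma_\tau}f(b,b)\,dt
=c\,\tau^{1+2\alpha}\left(\int_\gamma(s^2-1)^\alpha ds+o(1)\right).$$
Shrinking $\gamma$ onto $[-1,1]$ gives
$$\left|\int_\gamma(s^2-1)^\alpha ds\right|
=\big|1-\exp(2\pi i\alpha)\big|\int_{-1}^1(1-s^2)^\alpha ds>0.$$
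So the period is nonzero for small $\tau$. Since $\mu_w$ is locally biholomorphic along
$\gamma_\tau$, a nonzero period persists for all nearby $\lambda\in\Lambda$. This
contradicts Proposition~\ref{Exactness}.
\end{proof}

\section{Proof of Theorem~\ref{NoFormula}.}\label{Proof}

We first find curved components under each of the three hypotheses. One variety, the
standard quadric, will need a separate argument.

\begin{lemma}\label{General}
Let $V_1$ be nonsingular and nonlinear, of dimension $n\geq 2$. For $A$ outside a proper
real algebraic subset of $GL_{N+1}(\C)$, the divisor $\Delta$ of $A(V_1)$ has a curved
component.
\end{lemma}

\begin{proof}
Passing to $A(V_1)$ replaces $K$ on $V_1\times V_1'$ by $z\cdot Bw$, where
$B=A^{t}\bar A$. We allow $B$ to be any complex matrix. Consider the triples $(B,z,w)$
such that
\begin{itemize}
\item $K\neq 0$ and $(g_{ij})$ has corank one;
\item $\det(g_{ij})$ has nonzero derivatives along the kernel in $T_zV_1$ and along the
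kernel in $T_wV_1'$;
\item condition (2) holds.
\end{itemize}
At such a triple condition (1) holds as well. These triples form a constructible set. It
is open in the hypersurface $\det(g_{ij})=0$ and is submersive over the space of matrices.
If it is nonempty, its image therefore contains a dense Zariski open set. Positive
Hermitian matrices are Zariski dense, so it suffices to exhibit one triple.

The Gauss map of a nonsingular nonlinear projective variety is finite \cite{Z}. At a
general point, then, the quadratic terms of the tangent hyperplanes have no common null
direction. They form a linear space. If all of them had rank at most one, they would be
multiples of one square and would have a common null direction. So one of them, say
${\mathcal Q}$, has rank at least two.

Choose a local parametrization $z(s)$ of $V_1$ at this point, and linear forms
$\ell_0,\dots,\ell_n,\ell$, such that along it
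$$\ell_0=1,\qquad \ell_i=s_i,\qquad \ell={\mathcal Q}(s)+O(|s|^3),\qquad
\partial^2{\mathcal Q}/\partial s_1^2\neq 0.$$
Let $t$ be the conjugate parameter on $V_1'$, and take the pairing
$$K=1+\sum_{i=2}^ns_it_i+\ell(s)\,t_1+s_1\,\bar\ell(t).$$
At $t=0$ the Bochner map is $(\ell(s),s_2,\dots,s_n)$. Its Jacobian
$\partial\ell/\partial s_1$ has a nonzero derivative along the kernel
$\partial/\partial s_1$ at the origin. The same is true with $s$ and $t$ exchanged. The
branch hypersurface is
$$\mu_1={\mathcal Q}'(\mu_2,\dots,\mu_n)+O(|\mu|^3),$$
where ${\mathcal Q}'$ is the critical value of ${\mathcal Q}$ in $s_1$. Since
$\operatorname{rank}{\mathcal Q}'=\operatorname{rank}{\mathcal Q}-1\geq 1$, condition (2) holds.
\end{proof}

In cases (a) and (b) we replace $\C\P^N$ by the linear span of $V$. A complete intersection
is then given by equations $P_1,\dots,P_m$ of degrees $d_i\geq 2$. It also has the property
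that each hyperplane is tangent at finitely many points. Indeed, along a curve of tangency
the hyperplane would equal $\sum\lambda_i\,dP_i$, where the $\lambda_i$ are sections of the
negative bundles ${\mathcal O}(1-d_i)$ and so vanish.

\begin{lemma}\label{Finite}
Suppose that each hyperplane is tangent to $V$ at finitely many points. Then every
component of $\Delta$ is curved. If $\Delta$ is empty, then $\mu_w$ and $\mu'_z$ are
isomorphisms onto $\C^n$ for general $w$ and $z$.
\end{lemma}

\begin{proof}
We first show that $\mu_w$ is finite for general $w$. Restrict $w$ to a Zariski open chart
of $V'$. Let ${\mathcal G}$ be the closure of the graph of $\mu$ in $V\times V'\times\C^n$
over this chart, and let ${\mathcal G}_D$ be its part over $D$. Then ${\mathcal G}$ is
irreducible of dimension $2n$, and $\dim{\mathcal G}_D\leq 2n-1$.

Suppose that ${\mathcal G}_D$ dominates $V$. Its general fiber has dimension at most $n-1$,
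while all components of the fibers of ${\mathcal G}\to V$ have dimension at least $n$. So
for some fixed $z$ there is a holomorphic arc $w(\tau)$ on which $K$ has an isolated zero
and $\mu$ stays bounded. This is impossible, since $\mu\cdot dw/d\tau=d\log K/d\tau$ has a
pole. Hence ${\mathcal G}_D$ lies over a proper subvariety of $V$.

On ${\mathcal G}$ we have $\partial K/\partial w_j=\mu_jK$. At a point of ${\mathcal G}_D$,
therefore, the hyperplane $z$ is tangent to $V'$ at $w$. For each $z$ there are finitely
many such $w$. So the image of ${\mathcal G}_D$ in $V\times V'$ has dimension at most $n-1$
and does not dominate $V'$. For general $w$ the graph of $\mu_w$ is thus closed in
$V\times\C^n$. Then $\mu_w$ is proper, and it is finite because its source is affine. By
conjugation, $\mu'_z$ is finite for general $z$.

Finiteness implies (1) at a general point of any component $\Sigma$. Suppose that (2) fails
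at all general points. Then $\mu_w$ maps a component of $\Sigma_w$ into a hyperplane
$\{h=0\}$, with $h$ affine. Along this component, the image of $d\mu_w$ is generically the
tangent space of the hyperplane. So $K\cdot(h\circ\mu_w)$ is a nonzero linear form in $z$
that vanishes there together with its differential on $V$. The component has dimension
$n-1\geq 1$, which contradicts the hypothesis.

If $\Delta$ is empty, then $\mu_w$ is a finite unramified connected covering of $\C^n$,
hence an isomorphism. The same holds for $\mu'_z$.
\end{proof}

The next lemma rests on Hano's characterization of Einstein complete intersections
\cite{Hn}. We include the short argument.

\begin{lemma}\label{Hano}
A nonlinear complete intersection with empty $\Delta$ is unitarily equivalent, in its
linear span, to the quadric $z_0^2+\dots+z_{n+1}^2=0$.
\end{lemma}

\begin{proof}
The Gram determinant of the pairing between the affine tangent spaces at $z$ and $w$ is
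$K^{n+1}\det(g_{ij})$. This pairing is degenerate exactly when the pairing between the
conormal spaces is degenerate, that is, when
$$\delta(z,w)=\det\big(\nabla P_i(z)\cdot\nabla\bar P_j(w)\big)_{i,j=1}^m$$
vanishes. Put $\nu=\sum(d_i-1)\geq m$. The function $\delta/K^\nu$ is regular and nowhere
zero on ${\mathcal M}$. By Lemma~\ref{Finite} it is constant in each variable, so
$\delta=cK^\nu$.

We compare the ranks of the two sides as forms on $V\times V'$. By the Cauchy-Binet formula
the rank of $\delta$ is at most $\binom{N+1}{m}$. The form $K^\nu$ is positive definite, so
its rank is the value $\mathfrak h(\nu)$ of the Hilbert function of $V$. Now
$$\sum_j\mathfrak h(j)t^j=(1-t)^{-n-1}\prod_{i=1}^m(1+t+\dots+t^{d_i-1}).$$
Writing $[t^m]$ for the coefficient of $t^m$, we get
$$\mathfrak h(\nu)\geq\mathfrak h(m)\geq[t^m]\frac{(1+t)^m}{(1-t)^{n+1}}
\geq[t^m](1+t)^{m+n+1}=\binom{N+1}{m}.$$
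The first inequality is strict if $\nu>m$, and the last is strict if $m\geq 2$. Hence
$m=\nu=1$, and $P_1=z\cdot Sz$ with $S$ symmetric. The identity $\delta=cK$ says that
$S\bar S$ is scalar. Takagi's factorization now reduces $S$ to a multiple of the identity
by a unitary change of coordinates.
\end{proof}

\begin{lemma}\label{Quadric}
The light cone of the quadric $z_0^2+\dots+z_{n+1}^2=0$, $n\geq 2$, is not algebraic at any
point.
\end{lemma}

\begin{proof}
The quadric is homogeneous under algebraic isometries, so we may choose the point. Its
section by the span of the first four coordinates is a component of the fixed set of an
isometry, and so is totally geodesic. This section is unitarily equivalent to the Segre
surface $\C\P^1\times\C\P^1$, for which $K=(1+z_1w_1)(1+z_2w_2)$.

Take the origin of this surface as the vertex, and restrict $\Gamma$ to the plane
$z_j=w_j=\tan\theta_j$. There $\Gamma=\theta_1^2+\theta_2^2$. If \eqref{Factor} held, a
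nonzero algebraic germ on this plane would vanish on the curve $(\tan\theta,\tan i\theta)$.
This is impossible, because $\exp(2i\theta)$ and $\exp(2\theta)$ are algebraically
independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{NoFormula}]
Under each hypothesis the light cone is nowhere algebraic.
\begin{itemize}
\item In case (c) this follows from Lemma~\ref{General} and Proposition~\ref{Curved}.
\item In case (b), Lemma~\ref{Finite} gives a curved component, since otherwise $V$ would
be rational. Then Proposition~\ref{Curved} applies.
\item In case (a), either Lemma~\ref{Finite} gives a curved component, or $\Delta$ is empty
and Lemmas~\ref{Hano} and \ref{Quadric} apply.
\end{itemize}
Assertion (i) now follows from Proposition~\ref{AlgebraicCone}.

Suppose that a holonomic operator $R'$ agrees with $R_{p,q}$ on exact forms, where
$2\leq q\leq n$. Then
$$R'\db=\db^*G_{p,q}\db=\db^*\db G_{p,q-1}.$$
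The kernel of $R'\db$ is obtained from that of $R'$ by a differential operator with
rational coefficients, so it is holonomic. Since $1\leq q-1\leq n-1$, this contradicts
Proposition~\ref{AlgebraicCone}. This proves (ii).

Finally let $V=\C\P^n$. The kernel $G=G_{p,q}$ is invariant under $U(n+1)$, whose general
orbits in $V\times V$ have codimension one. Invariance expresses the derivatives of $G$
along the orbits as rational combinations of the entries of $G$. Let $X$ be a rational
vector field transversal to a general orbit. Off the diagonal we have
$\triangle_xG=-H_{p,q}$. The right-hand side is rational, because the harmonic forms are
powers of the K\"ahler form. The orbits are level sets of the distance, so they are
noncharacteristic for $\triangle_x$. The equation therefore expresses $X^2G$ rationally
through $1$, $G$ and $XG$. Thus the span of $1$ and the entries of $G$ and $XG$ is closed
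under differentiation. Hence $G_{p,q}$ and $R_{p,q}$ are holonomic.
\end{proof}

\begin{thebibliography}{HP2}

\bibitem[An]{An} M. Andersson, Global Koppelman formulas on (singular) projective
varieties, arXiv:1703.09091.

\bibitem[Be]{Be} I.N. Bernstein, The analytic continuation of generalized functions with
respect to a parameter, Funct. Anal. Appl. 6 (1972), 273--285.

\bibitem[Bn]{Bn} B. Berndtsson, Integral formulas on projective space and the Radon
transform of Gindikin-Henkin-Polyakov, Publ. Mat. 32 (1988), 7--41.

\bibitem[Bo]{Bo} S. Bochner, Curvature in Hermitian metric, Bull. Amer. Math. Soc. 53
(1947), 179--195.

\bibitem[Ca]{Ca} E. Calabi, Isometric imbedding of complex manifolds, Ann. of Math. 58
(1953), 1--23.

\bibitem[FS]{FS} F. Ferrari, J. Sobczyk, Bosonic field propagators on algebraic curves,
arXiv:hep-th/9909173.

\bibitem[Gr]{Gr} P. Griffiths, Variations on a theorem of Abel, Invent. Math. 35 (1976),
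321--390.

\bibitem[GH]{GH} P. Griffiths, J. Harris, Principles of Algebraic Geometry, Wiley, 1978.

\bibitem[Hd]{Hd} J. Hadamard, Lectures on Cauchy's Problem in Linear Partial Differential
Equations, Yale University Press, 1923.

\bibitem[Hn]{Hn} J. Hano, Einstein complete intersections in complex projective space,
Math. Ann. 216 (1975), 197--208.

\bibitem[HP1]{HP1} G.M. Henkin, P.L. Polyakov, Explicit Hodge-type decomposition on
projective complete intersections, J. Geom. Anal. 26 (2016), 672--713.

\bibitem[HP2]{HP2} G.M. Henkin, P.L. Polyakov, Explicit Hodge decomposition on Riemann
surfaces, arXiv:1507.03272.

\bibitem[Ho]{Ho} W.V.D. Hodge, The Theory and Applications of Harmonic Integrals,
Cambridge University Press, 1941.

\bibitem[J]{J} J.-P. Jouanolou, Th\'eor\`emes de Bertini et applications, Birkh\"auser, 1983.

\bibitem[Kd]{Kd} K. Kodaira, Harmonic fields in Riemannian manifolds (generalized
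potential theory), Ann. of Math. 50 (1949), 587--665.

\bibitem[MR]{MR} J.J. Morales-Ruiz, J.-P. Ramis, Galoisian obstructions to integrability
of Hamiltonian systems, Methods Appl. Anal. 8 (2001), 33--95.

\bibitem[O1]{O1} T. Oaku, Algorithms for integrals of holonomic functions over domains
defined by polynomial inequalities, arXiv:1108.4853.

\bibitem[O2]{O2} T. Oaku, Operational calculus for holonomic distributions in the
framework of $D$-module theory, arXiv:1604.00490.

\bibitem[Va]{Va} V.A. Vassiliev, Newton's lemma XXVIII on integrable ovals in higher
dimensions and reflection groups, Bull. London Math. Soc. 47 (2015), 290--300.

\bibitem[Ve]{Ve} J.-L. Verdier, Stratifications de Whitney et th\'eor\`eme de
Bertini-Sard, Invent. Math. 36 (1976), 295--312.

\bibitem[Z]{Z} F.L. Zak, Tangents and Secants of Algebraic Varieties, Transl. Math.
Monogr. 127, Amer. Math. Soc., 1993.

\end{thebibliography}

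\end{document}
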